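# Spin Topological Quantum Field Theories without Semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a spin TQFT from any modular category, semisimple or not, with a group of invertible objects that have trivial monodromy with each other. We identify its vector spaces and prove gluing, splitting and product formulas. For the restricted quantum group of $\mathfrak{sl}_2$ we obtain a closed spin Verlinde formula and show that Dehn twists of infinite order occur for every spin structure.

## 1 Introduction

The subject of this paper is the extension of spin TQFTs to non-semisimple modular categories.

For $r\equiv0\pmod4$, the Reshetikhin–Turaev invariant of $U_q(\mathfrak{sl}_2)$ is a sum of invariants of spin manifolds [Bl1], [KM]. These were extended to a TQFT by Blanchet–Masbaum [BM] and by Beliakova [Be]. The paper [Be] contains the gluing law, the splittings
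$$V_\Sigma=\bigoplus_\sigma V_{(\Sigma,\sigma)},\qquad \tau(M)=\sum_s\tau(M,s),$$
and a formula for $\dim V_{(\Sigma,\sigma)}$. It also extends the invariant of Roberts [Ro] to an operator
$$Z(M,s,h)=\tau(M,s)\otimes\tau(-M,s+h).$$

The semisimple theory has since been developed in general. Blanchet [Bl2] split the vector spaces using a cyclic group of invertible objects. Beliakova, Blanchet and Contreras [BBC] refined the closed invariants for non-cyclic groups as well. Gröne and Runkel [GR] obtained spin TQFTs by gauging a commutative Frobenius algebra in an oriented TQFT. Fully local theories are treated in [FST].

The input of [GR] is a skein-invariant functor defined on all cobordisms with ribbon graphs. For a non-semisimple modular category, such a functor vanishes on every graph in $S^3$ with a projective edge. The TQFT of De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel [D1] is therefore not of this kind. The non-semisimple spin refinements known to us are numerical invariants for $\mathfrak{sl}_2$ [BCGP], [BD].

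In Section 3 we refine the TQFT of [D1] for an arbitrary modular category $\mathcal C$ and an arbitrary group $H$ of invertible objects with trivial mutual monodromy. We obtain a symmetric monoidal functor (Theorem 2) and both splittings (Theorem 3). We also decompose the coend of $\mathcal C$ into objects $\mathcal L_{\alpha,\beta}$ such that, in degree zero,
$$V_{(\Sigma,\sigma),0}^{\,*}\cong\operatorname{Hom}(\mathcal L_{\alpha_1,\beta_1}\otimes\dots\otimes\mathcal L_{\alpha_g,\beta_g},\mathbf 1).$$
Here $\alpha_i,\beta_i$ record the spin structure on the $i$-th handle (Theorem 4).

Several ideas in this construction are borrowed. The action of the homology of the frame bundle by invertible lines is due to Blanchet [Bl2]. Inserting a network of such lines, shifting their parity and gluing with base frames are features of [GR]. In place of the skeleta used there, we average over a relative homology group.

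Section 4 treats the non-semisimple counterpart of the category of [Be]. For $r\equiv0\pmod4$ and $g\ge2$ we prove (Theorem 7) that
$$\dim V_{(\Sigma,\sigma),0}=\frac12\Big(\frac{r^3}{2}\Big)^{g-1}+\frac32\,4^{g-1}\dim V^{\rm ss}_{(\Sigma,\sigma)},$$
where $V^{\rm ss}_{(\Sigma,\sigma)}$ is the space of [Be]. The method of [Be], which evaluates $S^1\times\Sigma$, is not available, since this manifold has no invariant in the theory of [D1]. We decompose the adjoint representation instead, as Ostrik [Os] did at odd roots of unity. Theorem 8 shows that these spin theories do not come from semisimple modular categories.

Section 5 proves the product formula for every $\mathcal C$ and $H$ (Theorem 9). There the Turaev–Viro model is defined through the Drinfeld centre; we do not construct a state sum.

## 2 Initial data and notation

A *modular category* $\mathcal C$ is a finite ribbon category over $\mathbb C$ whose only transparent objects are sums of copies of $\mathbf 1$. We write $c$ for the braiding, $\theta$ for the twist, and
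$$\langle X\rangle=\dim\operatorname{Hom}(X,\mathbf 1).$$

Let $H$ be a group of isomorphism classes of invertible objects, written additively, with representatives $J_h$ and $J_0=\mathbf 1$. We assume that $c_{J_k,J_h}c_{J_h,J_k}=\mathrm{id}$ for all $h,k$. The self-braiding of $J_h$ is then a sign $(-1)^{p(h)}$, its dimension $d(h)$ is a sign, and its twist is
$$\theta(h)=(-1)^{p(h)}d(h).$$
All three signs are characters of $H$. A pointed braided category is determined by its quadratic form [EGNO, §8.4]. Hence we can fix associative, unital isomorphisms $m_{h,k}:J_h\otimes J_k\to J_{h+k}$ with
$$m_{k,h}\,c_{J_h,J_k}=(-1)^{p(h)p(k)}m_{h,k}.\tag{1}$$
Let $\Pi_h$ be the super vector space $\mathbb C$ of parity $p(h)$. The multiplication maps $\Pi_h\otimes\Pi_k\to\Pi_{h+k}$ also satisfy (1).

An object $X$ has *degree* $\alpha\in\widehat H=\operatorname{Hom}(H,\mathbb C^\times)$ if its monodromy with each $J_h$ is the scalar $\alpha(h)$. Monodromy gives an action of $H$ on the identity functor, so $\mathcal C=\bigoplus_\alpha\mathcal C_\alpha$. Each $J_h$ has trivial degree.

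The coend $\mathcal L=\int^XX^*\otimes X$, with structure maps $i_X$, splits accordingly into the objects $\mathcal L_\alpha=\int^{X\in\mathcal C_\alpha}X^*\otimes X$. It is a Hopf algebra with product
$$\mu(i_X\otimes i_Y)=i_{Y\otimes X}(\mathrm{id}_{X^*}\otimes c_{X,Y^*\otimes Y}),\tag{2}$$
and it has a non-zero two-sided integral $\Lambda:\mathbf 1\to\mathcal L$ [D1, §2].

Define $u_h:\mathcal L\to\mathcal L$ by
$$u_h\,i_X=i_{J_h\otimes X}(\mathrm{id}_{X^*}\otimes\mathrm{ev}_{J_h}^{-1}\otimes\mathrm{id}_X).\tag{3}$$
By dinaturality this is an action of $H$, and it preserves each $\mathcal L_\alpha$. By (2), $u_h$ is multiplication by $i_{J_h}\mathrm{ev}_{J_h}^{-1}$, which has counit $1$. Therefore
$$u_h\Lambda=\Lambda.\tag{4}$$
We denote by $\mathcal L_{\alpha,\beta}$ the summand of $\mathcal L_\alpha$ on which $u_h=\beta(h)^{-1}$ for all $h$.

## 3 Non-semisimple spin TQFT

We first recall the oriented theory, then describe the structures, and then refine the theory.

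### 3.1 Standard model

A surface is closed and oriented, and carries a Lagrangian subspace and framed marked points coloured by objects of $\mathcal C$. A cobordism $M$ from $\partial_-M$ to $\partial_+M$ carries an integer weight $n$ and a $\mathcal C$-coloured ribbon graph $T$. It is *admissible* if every component disjoint from $\partial_-M$ contains an edge of projective colour.

Coloured edges are called blue. In [D1] graphs may also have red cycles, and a red cycle may pass through an input $\mathcal L$ of a coupon. To evaluate a red cycle, one cuts it at a point and colours it by a variable object $X$, inserting $i_X$ at such inputs. The result is dinatural in $X$. It defines a morphism out of $\mathcal L$, which is composed with $\Lambda$. Applying the modified trace at a projective edge then gives an invariant $F'$ of closed admissible graphs in $S^3$.

We use the following results of [D1, §§3–4].

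**(A)** There is a symmetric monoidal functor $\Sigma\mapsto V_\Sigma$, $M\mapsto\tau(M)$ on admissible cobordisms. It respects the skein relations of $\mathcal C$.

**(B)** If $M$ is obtained by surgery on a red link $L\subset S^3$ with $l$ components, then
$$\tau(M)=\omega^{-1-l}\kappa^{\,n-\operatorname{sign}L}F'(L\cup T).$$
Here $\omega^2=\Delta_+\Delta_-$, $\kappa=\Delta_+/\omega$, and $\Delta_\pm$ are the values of the red unknots with framing $\pm1$.

**(C)** If $\Sigma$ is connected and bounds a connected manifold $N$, then the vectors of admissible blue graphs in $N$ span $V_\Sigma$.

**(D)** Let $\Sigma$ be connected of genus $g$, and let $X$ be the tensor product of its colours, dualised at negative points. Cap $\Sigma$ by a handlebody containing a coupon joined to the marked points, and one red cycle through each handle and the coupon. Varying the colour of the coupon gives an isomorphism
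$$\operatorname{Hom}(\mathcal L^{\otimes g}\otimes X,\mathbf 1)\cong V_\Sigma^*.$$

### 3.2 Spin structures on cobordisms

From now on $T$ is blue and its colours are homogeneous. Let $\mathrm{Fr}$ be the bundle of pairs of independent tangent vectors over $M\setminus T$. Its fibre is homotopy equivalent to $SO(3)$. The bundle is trivial, and it does not depend on the orientation of $M$. An oriented framed knot $\gamma$ lifts to a loop $\tilde\gamma$ in $\mathrm{Fr}$.

On each component of a surface we fix a *base frame* at an unmarked point. It consists of the upward normal and a tangent vector. Let $B=B_-\cup B_+$ be the set of base frames of $\partial M$, or of the underlying points.

An *$H$-spin structure* on $M$ is a homomorphism
$$s:H_1(\mathrm{Fr},B;H)\to\mathbb C^\times$$
such that the characters $q_s(\gamma)(h)=\theta(h)\,s(\tilde\gamma\otimes h)$ satisfy two conditions:

- $q_s(\gamma)=1$ for a small zero-framed unknot, whose lift generates $\pi_1SO(3)$;
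- $q_s(\gamma)=\alpha$ for a zero-framed positive meridian of an edge of degree $\alpha$.

Omitting $B$ gives *unbased* structures. Structures on a surface are defined in the same way, using $T\Sigma\oplus\mathbb R$. For surfaces the based and unbased notions agree.

Suppose that all degrees are trivial. Then an unbased structure is a class in $H^1(M;\widehat H)$ if $\theta=1$, and a generalised spin structure of [BBC] otherwise. For $H=\mathbb Z_2$ and $\theta\ne1$ it is an ordinary spin structure, and on a surface $q_\sigma$ is the quadratic form of [Jo].

Let $M=M_2\cup_\Sigma M_1$, and let $B_0$ be the set of base frames of $\Sigma$. Since $H_0(\Sigma,B_0)=0$, the Mayer–Vietoris sequence shows that structures $s_1,s_2$ which agree on $\Sigma$ glue uniquely relative to $B\cup B_0$. Forgetting $B_0$ gives a structure $s_2\cup s_1$ on $M$ (compare [GR, §2]). Admissible $H$-spin cobordisms thus form a symmetric monoidal category. Its identities are the cylinders with the product structure.

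### 3.3 Spin model

**Definition of invariants**

Let $\mathbf h=(h_b)$ be a colouring of the base points of $\Sigma$ by elements of $H$. Let $\Sigma(\mathbf h)$ be $\Sigma$ with each base point $b$ marked by $J_{h_b}$. Put
$$\widehat V_\Sigma=\bigoplus_{\mathbf h}V_{\Sigma(\mathbf h)}\otimes\bigotimes_b\Pi_{h_b}.$$
This is a super vector space, graded by $\sum h_b\in H$. Its summand $\mathbf h=0$ is $V_\Sigma$.

A *network* in $M$ is a finite oriented graph $\Gamma$, with edges coloured by $H$, together with a map $\Gamma\to\mathrm{Fr}$. It has one univalent boundary vertex at each base frame; the edge starts there for $B_-$ and ends there for $B_+$. At every other vertex the incoming edges and the outgoing edges are ordered, and the two lists have the same total colour. A network has a class $[\Gamma]\in H_1(\mathrm{Fr},B;H)$.

We realise $\Gamma$ as a ribbon graph in $M\setminus T$. An inner vertex becomes a small coupon, positioned by its frame and coloured by the isomorphism built from the maps $m_{h,k}^{\pm1}$. An edge of colour $h$ becomes a $J_h$-coloured ribbon whose frames follow the given path up to homotopy.

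Let $\Pi(\Gamma)$ be the value of the same abstract graph in super vector spaces, with $\Pi_h$ in place of $J_h$. Set
$$W(\Gamma)=\tau(M,T\cup\Gamma)\otimes\Pi(\Gamma):\widehat V_{\partial_-M}\to\widehat V_{\partial_+M},$$
extended by zero on the summands whose colours do not match those of $\Gamma$. Adding $\Gamma$ preserves admissibility, so this is defined.

**Lemma 1.** *Every class in $H_1(\mathrm{Fr},B;H)$ is represented by a network, and $W(\Gamma)$ depends only on $[\Gamma]$.*

**Proof.** Consider realisations of two homotopic networks. An ambient isotopy matches their coupons. Homotopic arcs in a 3-manifold differ by isotopy and crossing changes, and the path in the trivial bundle $\mathrm{Fr}$ fixes the framing modulo $2$. Crossing changes between edges of $\Gamma$ and double twists have no effect. Hence $W$ is a homotopy invariant.

By (A), the following moves also preserve $W$:

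1. subdividing an edge, or deleting an edge of colour $0$ between inner vertices, or deleting an isolated vertex;
2. merging two inner vertices which lie at the same frame;
3. fusing two adjacent parallel edges of colours $h,k$ between inner vertices into one edge of colour $h+k$;
4. transposing two adjacent edges in an ordering.

The first three hold in each tensor factor of $W$, by associativity and unitality. By (1), the fourth multiplies both factors by the same sign.

In each component of $\mathrm{Fr}$ choose a frame $o$ and paths joining it to the base frames. Slide all inner vertices to $o$, subdivide the edges which meet $B$, and merge the vertices. The network now consists of the chosen paths and of a collection of loops $(\gamma,h)\in\pi_1(\mathrm{Fr},o)\times H$. The colours of the paths are given by $\partial[\Gamma]$. Every class has a representative of this form.

The moves allow us to reorder the loops and to use the relations
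$$(\gamma\gamma',h)=(\gamma,h)+(\gamma',h),\qquad(\gamma,h+k)=(\gamma,h)+(\gamma,k),\qquad(\gamma,0)=0.$$
The commutative monoid with this presentation is the group $H_1(\mathrm{Fr})\otimes H$, which injects into $H_1(\mathrm{Fr},B;H)$. $\square$

The map $H_1(\mathrm{Fr},B;H)\to G_M:=H_1(M,B;H)$ is onto. Its kernel is generated by the lifts of small unknots and of meridians of $T$. A small unknot of colour $h$ multiplies $W$ by $d(h)(-1)^{p(h)}=\theta(h)$. A meridian of an edge of degree $\alpha$ multiplies it by $\theta(h)\alpha(h)$. These are exactly the values of an $H$-spin structure $s$. Hence
$$W_s(x)=s([\Gamma])^{-1}W(\Gamma)$$
depends only on the image $x\in G_M$ of $[\Gamma]$.

Let $\nu(M)$ be the number of closed components of $M$. We define
$$\tau(M,s)=\frac{|H|^{|B_+|+\nu(M)}}{|G_M|}\sum_{x\in G_M}W_s(x).\tag{5}$$
No presentation of $M$ enters this formula, so $\tau(M,s)$ is a topological invariant. It preserves the $H$-grading.

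**Gluing properties**

Let $P_\sigma$ be the operator (5) of the identity cylinder of $(\Sigma,\sigma)$, and let $V_{(\Sigma,\sigma)}\subset\widehat V_\Sigma$ be its image.

**Theorem 2.** *The spaces $V_{(\Sigma,\sigma)}$ and the operators $\tau(M,s)$ form a symmetric monoidal functor from admissible $H$-spin cobordisms to finite-dimensional $H$-graded super vector spaces. In particular, for gluing along any surface, connected or not,*
$$\tau(M_2\cup M_1,s_2\cup s_1)=\tau(M_2,s_2)\,\tau(M_1,s_1).\tag{6}$$

**Proof.** Put $M=M_2\cup M_1$, $s=s_2\cup s_1$ and $G'=H_1(M,B\cup B_0;H)$. By Mayer–Vietoris, addition $G_{M_1}\oplus G_{M_2}\to G'$ is onto. The exact sequence of the triple $(M,B\cup B_0,B)$ identifies $G_M$ with the subgroup of classes having no boundary at $B_0$. Its index is $|H|^{|B_0|-\nu_0}$, where $\nu_0=\nu(M)-\nu(M_1)-\nu(M_2)$.

If $x_1+x_2\in G_M$, the two networks match along $\Sigma$, and (A) gives
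$$W_{s_2}(x_2)W_{s_1}(x_1)=W_s(x_1+x_2).$$
Otherwise the product is zero. The product of the averages over $G_{M_2}$ and $G_{M_1}$ is therefore $|G'|^{-1}\sum_{x\in G_M}W_s(x)$. This is $|H|^{\nu_0-|B_0|}$ times the average over $G_M$. The powers of $|H|$ in (5) now give (6).

It follows that $P_\sigma$ is idempotent, and that $\tau(M,s)$ is unchanged by composition with the idempotents of its two ends. Restriction to their images gives a functor.

Every ingredient of (5) is multiplicative under disjoint union. On the cylinder which exchanges two surfaces, $\tau$ supplies the flip and $\Pi$ supplies the Koszul sign. So the functor is symmetric monoidal. Its spaces are finite-dimensional by (D). $\square$

For a cylinder, $G_M$ is the sum of $H_1(\Sigma;H)$ and the group of coloured vertical arcs. Thus $P_\sigma$ preserves each summand $\mathbf h$, and there
$$P_\sigma=\frac1{|H_1(\Sigma;H)|}\sum_{x\in H_1(\Sigma;H)}W_\sigma(x),\tag{7}$$
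with the vertical arcs understood. Stacking cylinders shows that $W_\sigma$ is a representation of $H_1(\Sigma;H)$.

We write $V_{(\Sigma,\sigma),\mathbf h}$ for the image of (7), and $\tau(M,s)_0$ for the component of $\tau(M,s)$ between the summands $\mathbf h=0$.

**Theorem 3.** *The operator $\tau(M,s)_0$ depends only on the unbased structure, and*
$$V_\Sigma=\bigoplus_\sigma V_{(\Sigma,\sigma),0},\qquad\tau(M)=|H|^{b_0(\partial_-M)-b_0(M)}\sum_s\tau(M,s)_0,$$
*where $s$ runs over unbased structures. For connected $\Sigma$, the space $V_{(\Sigma,\sigma),0}$ is spanned by the vectors of admissible $H$-spin manifolds bounded by $(\Sigma,\sigma)$.*

**Proof.** Only the subgroup $H_1(M;H)\subset G_M$ contributes to $\tau(M,s)_0$. Its index is $|H|^{|B|-b_0(M)+\nu(M)}$. Hence $|H|^{b_0(\partial_-M)-b_0(M)}\tau(M,s)_0$ is the average of $W_s$ over $H_1(M;H)$.

If unbased structures exist, they form a torsor over the characters of $H_1(M;H)$. Summing over them leaves $W_s(0)=\tau(M)$.

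If none exists, the values prescribed in Section 3.2 do not define a character of the subgroup generated by unknots and meridians, since such a character would extend. Some union of coloured unknots and meridians is then null-homologous in $\mathrm{Fr}$, but multiplies $W$ by a number different from $1$. By Lemma 1, $\tau(M)=0$. Applied to a cylinder, this also covers surfaces without a structure.

If $\Sigma$ has a structure $\sigma_0$, the operators (7) for the various $\sigma$ are the isotypic projectors of $W_{\sigma_0}$. This splits $V_\Sigma$.

For the last claim, decompose the graphs in (C) into homogeneous ones, apply the formula for $\tau(N)$, and project by $P_\sigma$. $\square$

**Remark.** In the situation of (B), the meridians $\mu_i$ of $L$ generate $H_1(M)$. Averaging over their colours projects the $i$-th red component onto the degree $q_s(\mu_i)$. So $|H|^{-1}\tau(M,s)$ is given by (B), with $\Lambda$ replaced on $L_i$ by its component in $\mathcal L_{q_s(\mu_i)}$. For semisimple $\mathcal C$ this is the surgery formula of [Be] and [BBC].

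**Vector spaces of spin surfaces**

Let $\Sigma$ and $X$ be as in (D). Let $b_i\subset\Sigma$ be the positive meridian of the $i$-th red cycle. Let $a_i\subset\Sigma$ be the curve parallel to that cycle as an oriented framed knot. Both curves carry the surface framing.

**Theorem 4.** *Put $\alpha_i=q_\sigma(b_i)$ and $\beta_i=q_\sigma(a_i)$. For every $k\in H$, the isomorphism (D) restricts to*
$$V_{(\Sigma,\sigma),k}^{\,*}\cong\operatorname{Hom}(\mathcal L_{\alpha_1,\beta_1}\otimes\dots\otimes\mathcal L_{\alpha_g,\beta_g}\otimes X\otimes J_k,\mathbf 1).$$

**Proof.** We push the loops into the handlebody and compute their effect on the colour $\varphi$ of the coupon.

A $J_h$-coloured copy of $b_i$ encircles the red cycle. If the variable colour of this cycle has degree $\alpha$, the loop contributes $d(h)\alpha(h)$. Hence $W_\sigma(b_i\otimes h)$ acts by $\alpha(h)\alpha_i(h)^{-1}$ on the summand where the $i$-th factor is $\mathcal L_\alpha$.

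For $a_i$, pair the handlebody with any vector and evaluate by (B). By (4) we may replace $\Lambda$ by $u_h\Lambda$ on the $i$-th cycle. By (3) this changes its variable colour $Y$ to $J_h\otimes Y$. At the cut, the $J_h$-strand is closed by $\mathrm{ev}^{-1}_{J_h}$, which is $d(h)$ times a cup. At the coupon, the identity
$$i_{J_h\otimes Y}=u_h\,i_Y(\mathrm{id}\otimes\mathrm{ev}_{J_h}\otimes\mathrm{id})$$
closes it by a cap and replaces $\varphi$ by $\varphi u_h$, with $u_h$ acting on the $i$-th factor.

So the covector of $\varphi$ equals $d(h)$ times the covector of $\varphi u_h$ with an added $J_h$-loop along $a_i$. Consequently $W_\sigma(a_i\otimes h)$ acts by $\varphi\mapsto\beta_i(h)^{-1}\varphi u_h^{-1}$.

By (7), the required space is the common fixed space of these operators. $\square$

**Dimension of vector spaces**

Let $H=\mathbb Z_2$, identify $\widehat H$ with $\{0,1\}$, and assume that all marked points have degree $0$. Then $q_\sigma$ is a quadratic form on $H_1(\Sigma;\mathbb Z_2)$ if $\theta\neq1$, and a linear form if $\theta=1$. Put
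$$G(\sigma)=\sum_{x\in H_1(\Sigma;\mathbb Z_2)}(-1)^{q_\sigma(x)}.$$
In the first case $G(\sigma)=(-1)^{\operatorname{Arf}(\sigma)}2^g$. In the second, $G(\sigma)$ is $4^g$ for the zero class and $0$ otherwise.

**Corollary 5.** *Let $g\geq1$ and $Y=\mathcal L^{\otimes(g-1)}\otimes X\otimes J_k$. Then*
$$\dim V_{(\Sigma,\sigma),k}=\frac1{4^g}\Big[\langle\mathcal L\otimes Y\rangle+(G(\sigma)-1)\big(\langle\mathcal L_0\otimes Y\rangle-\langle\mathcal L_1\otimes Y\rangle\big)\Big].$$

**Proof.** Take the trace of (7). A non-zero class $x$ is represented by a non-separating simple curve. We may choose the handlebody in (D) so that this curve is $b_1$. By the preceding proof, $W_\sigma(x)$ then has trace $(-1)^{q_\sigma(x)}(\langle\mathcal L_0\otimes Y\rangle-\langle\mathcal L_1\otimes Y\rangle)$. $\square$

## 4 Spin TQFT for the restricted quantum group

In this section we evaluate Corollary 5 for $\mathfrak{sl}_2$. Throughout, $r\geq2$ is even and $\varepsilon=(-1)^{r/2-1}$.

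### 4.1 Representations

Let $U$ be the restricted quantum group of $\mathfrak{sl}_2$ at $e^{i\pi/r}$. It is a Hopf algebra of dimension $2r^3$. The following facts are in [FGST] and [KS].

The algebra $U$ is unimodular and symmetric, and the square of its antipode $S$ is conjugation by a grouplike element $\mathbf g$.

The simple modules $X_j^\pm$, $1\le j\le r$, have dimension $j$ and are self-dual, and $X_1^+=\mathbf 1$. Denote their projective covers by $P_j^\pm$. Then $P_r^\pm=X_r^\pm$. For $j<r$, the Loewy layers of $P_j^\pm$ are $X_j^\pm$, $2X_{r-j}^\mp$, $X_j^\pm$.

The blocks of $U$ are the two matrix algebras $\operatorname{End}X_r^\pm$ and algebras $U_1,\dots,U_{r-1}$. The block $U_j$ has the simple modules $X_j^+$ and $X_{r-j}^-$, and its centre has dimension $3$.

The tensor products of simple modules are
$$X_i^a\otimes X_j^b\cong\bigoplus_{|i-j|<t<\min(i+j,\,2r-i-j)}X_t^{ab}\ \oplus\bigoplus_{2r-i-j<t\le r}P_t^{ab},\qquad t\equiv i+j+1\pmod 2.\tag{8}$$

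Creutzig, Gainutdinov and Runkel [CGR] make the algebra $U$ into a factorisable ribbon quasi-Hopf algebra. Let $\mathcal C$ be its modular category of modules. Call a module *even* if the central element $K^r$ acts on it as $1$. For even $Z$ and any $X$, the modules $Z\otimes X$ and $Z^*$ in $\mathcal C$ are the same as for the Hopf algebra. This is visible from the formulas in [CGR, §1].

We take $H=\mathbb Z_2$ and $J_1=f=X_1^-$. In [CGR], $\mathcal C$ is identified with a category of local modules for the unrolled quantum group, whose ribbon structure is computed in [CGP]. There $f$ is induced from the one-dimensional module of weight $r$. Thus monodromy with $f$ is the action of $K^r$, and $\theta_f=\varepsilon$. Moreover, the twist of $P_1^+$ is not diagonalisable [CGP].

It follows that $X_j^\pm$ has degree $j-1\bmod2$. We obtain spin structures for $r\equiv0\pmod4$ and cohomology classes for $r\equiv2\pmod4$.

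### 4.2 The adjoint representation

Let $\mathcal E_j$ be the block $U_j$ with the adjoint action $z\triangleright y=z_{(1)}yS(z_{(2)})$ of the Hopf algebra. Equivalently, $\mathcal E_j$ is the end $\int_XX\otimes X^*$ over $U_j$-modules. From now on, $t$ runs over odd integers with $0<t<r$.

**Lemma 6.** *Let $n=\min(j,r-j)$. Then*
$$\mathcal E_j\cong\bigoplus_{t<2n}\big(P_t^+\oplus2X_t^+\oplus2X_{r-t}^-\big)\oplus\bigoplus_{t>2n}2P_t^+.$$

**Proof.** Put
$$N^+=\bigoplus_{t<2n}X_t^+,\qquad N^-=\bigoplus_{t<2n}X_{r-t}^-,\qquad Q=\bigoplus_{t>2n}P_t^+.$$
The radical filtration of the algebra $U_j$ is stable under the adjoint action. Its top and bottom layers are $\operatorname{End}X_j^+\oplus\operatorname{End}X_{r-j}^-$. Its middle layer consists of two copies each of $X_j^+\otimes(X_{r-j}^-)^*$ and $X_{r-j}^-\otimes(X_j^+)^*$. By (8), the three layers are $2N^+\oplus Q$, $4N^-$ and $2N^+\oplus Q$.

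Since $Q$ is projective and injective, we get
$$\mathcal E_j\cong2Q\oplus Y_j,$$
where $Y_j$ has a filtration with semisimple layers $2N^+$, $4N^-$, $2N^+$.

*The case $j=1$.* Let $\rho$ be a symmetrising form on $U$. The pairing $\rho(\mathbf gyy')$ is invariant under the adjoint action and non-degenerate on $U_1$. So $\mathcal E_1$ is self-dual, and so is $Y_1$, its component in the block of $\mathbf 1$.

We show that $P_1^+$ is a summand, by the usual argument for the Higman ideal. Let $\lambda\in U$ be a non-zero integral, and let $v_i,v^i$ be dual bases for $\rho$. The tensor $\lambda_{(1)}\otimes S(\lambda_{(2)})$ is non-degenerate and satisfies
$$z\lambda_{(1)}\otimes S(\lambda_{(2)})=\lambda_{(1)}\otimes S(\lambda_{(2)})z.$$
It therefore equals $\sum v_iw\otimes v^i$ for a unit $w$. If $e$ is the identity of $U_1$, then
$$\rho(\lambda\triangleright w^{-1}e)=\sum\rho(ev_iv^i)=\dim U_1\ne0.$$
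Thus $\lambda$ acts non-trivially on $\mathcal E_1$. As $\lambda$ spans the socle of $P_1^+\subset U$, the module $P_1^+$ embeds in $\mathcal E_1$ and splits off.

Write $Y_1=P_1^+\oplus Y'$. The module $Y'$ is self-dual and has composition factors $2\cdot\mathbf 1$ and $2X_{r-1}^-$. The invariants of $\mathcal E_1$ form the centre of $U_1$, so $\dim\operatorname{Hom}(\mathbf 1,Y')=3-1=2$.

Hence there are an injection $2\cdot\mathbf 1\to Y'$ and, by duality, a surjection $Y'\to2\cdot\mathbf 1$. The kernel of the surjection has no factor $\mathbf 1$, so the composite is invertible. As $X_{r-1}^-$ has no self-extensions, $Y'\cong2\cdot\mathbf 1\oplus2X_{r-1}^-$.

*General $j$.* We use a translation functor. For a $U_1$-module $X$ write
$$X_j^+\otimes X=\Phi(X)\oplus\Psi(X),$$
where $\Phi(X)$ is the component in the block $U_j$. By (8), $\Psi$ sends simple modules to projective ones, and $\Phi$ sends $\mathbf 1$ and $X_{r-1}^-$ to $X_j^+$ and $X_{r-j}^-$.

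The adjoint of $\Phi$ is the $U_1$-component of $X_j^+\otimes-$. By (8) it sends these two modules back to $\mathbf 1$ and $X_{r-1}^-$. The unit and counit are non-zero on simple modules, hence invertible there. By exactness they are invertible on all modules. So $\Phi$ is an equivalence.

The module
$$X_j^+\otimes\mathcal E_1\otimes(X_j^+)^*=\int_X(X_j^+\otimes X)\otimes(X_j^+\otimes X)^*$$
is a sum of four ends. One of them is $\int_X\Phi(X)\otimes\Phi(X)^*\cong\mathcal E_j$.

The other three involve $\Psi$ and are projective. Indeed, a bifunctor exact in each variable extends to an exact functor on $U_1$-bimodules [EGNO, §1.11], and its end is the image of the bimodule $U_1$. The end is thus filtered by the values of the bifunctor on pairs of simple modules. Here these values are projective.

The case $j=1$ and (8) now show that the non-projective part of $Y_j$ is $2N^+\oplus2N^-$. Its projective part therefore has the composition factors of $2N^+\oplus2N^-$ as well. Since $\operatorname{rad}^2Y_j$ lies in the bottom layer $2N^+$, no module $P^-_i$ occurs. So the projective part is $\bigoplus_{t<2n}P_t^+$. $\square$

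The even object $\mathcal L_\alpha^*=\int_{X\in\mathcal C_\alpha}X\otimes X^*$ represents the functor
$$Z\mapsto\operatorname{Nat}(Z\otimes-,\mathrm{id}_{\mathcal C_\alpha})$$
on even modules. By Section 4.1 it may be computed with the Hopf algebra. It is thus the sum of the adjoint modules of the blocks of degree $\alpha$, and it is self-dual.

Each matrix block has degree $1$ and contributes $\bigoplus_tP_t^+$. The condition $t<2n$ holds for the $r-t$ consecutive values of $j$ starting at $(t+1)/2$. In the Green ring, Lemma 6 therefore gives
$$\mathcal L=\sum_t\big[(r+t)P_t^++2(r-t)(X_t^++X_{r-t}^-)\big],\tag{9}$$
$$\delta:=\mathcal L_0-\mathcal L_1=\sum_t(-1)^{(t-1)/2}\big[2X_t^++2X_{r-t}^--P_t^+\big].\tag{10}$$

### 4.3 Dimensions and Dehn twists

**Theorem 7.** *Let $\Sigma$ be connected, of genus $g\ge2$, without marked points. For $k\in\{0,1\}$,*
$$\dim V_{(\Sigma,\sigma),k}=\frac12\Big(\frac{r^3}2\Big)^{g-1}+\frac38\Big(\frac r2\Big)^{g-1}\bigg[\sum_{j=1}^{r-1}\frac{(-1)^{k(j+1)}}{\sin^{2g-2}(\pi j/r)}+\varepsilon^k\big(G(\sigma)-1\big)\bigg].$$

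For $r\equiv0\pmod4$ and $k=0$, comparison with [Be, Theorem 7] gives the formula of the introduction.

**Proof.** All modules in Corollary 5 are even, so we may compute in the Green ring of the Hopf algebra. Let $x=X_2^+$, and define polynomials $C_n$ by $C_n(2\cos\phi)=\sin n\phi/\sin\phi$. By (8), $f$ commutes with $x$, $f^2=1$, and
$$X_j^+=C_j(x),\qquad X_j^-=fC_j(x),\qquad P_j^+=C_j(x)+C_{2r-j}(x)\quad(\text{the last for }j<r).$$
Tensoring with $X_r^+$ splits a composition series of $P_{r-1}^+$. This gives the relation
$$C_{2r}(x)=2fC_r(x).\tag{11}$$

For $\eta=\pm1$ put $\ell_\eta(Y)=\langle Y\rangle+\eta\langle Yf\rangle$. Under $\ell_\eta$ we may replace $f$ by $\eta$. We obtain a linear form on $\mathbb C[x]$ which vanishes on the ideal generated by
$$R=C_{2r}-2\eta C_r=\frac{2\sin r\phi\,(\cos r\phi-\eta)}{\sin\phi}.$$
Its values on simple and projective modules give $\ell_\eta(C_1)=1$ and $\ell_\eta(C_n)=0$ for $2\le n<2r$.

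Put $\phi_j=\pi j/r$ for $0<j<r$. The number $2\cos\phi_j$ is a simple root of $R$ if $(-1)^j=-\eta$, and a triple root otherwise. For $\eta=1$ there are two further simple roots, $\pm2$. This accounts for all $2r-1$ roots.

By (9),
$$\mathcal L=\sum_{n\text{ odd},\ n<2r}(3r-n)C_n+2\eta\sum_ttC_t.$$
For sums over odd $n<2N$ we have $\sum\sin n\phi=\sin^2N\phi/\sin\phi$ and $\sum\cos n\phi=\sin2N\phi/(2\sin\phi)$. The first identity and the derivative of the second give
$$\mathcal L=\frac{r\,(1+\sin^2r\phi-\eta\cos r\phi)}{\sin^2\phi}+\frac{(\eta-\cos r\phi)\sin r\phi\,\cos\phi}{\sin^3\phi}.\tag{12}$$
So $\mathcal L$ vanishes to order at least $2$ at each triple root. For $g\ge2$, the polynomial $\mathcal L^g$ vanishes there to order at least $4$. Interpolation modulo $R$ therefore involves only the simple roots $y$:
$$\ell_\eta(\mathcal L^g)=\sum_y\frac{\mathcal L(y)^g}{R'(y)}\,\ell_\eta\Big(\frac{R(x)}{x-y}\Big).$$

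The identity
$$\frac{C_n(x)-C_n(y)}{x-y}=\sum_{i=1}^{n-1}C_i(x)C_{n-i}(y)$$
shows that the last factor equals $C_{2r-1}(y)-2\eta C_{r-1}(y)$. The required values are as follows.

| simple root $y$ | $\mathcal L(y)$ | $R'(y)$ | $C_{2r-1}(y)-2\eta C_{r-1}(y)$ |
|---|---|---|---|
| $2\cos\phi_j$ | $2r/\sin^2\phi_j$ | $-2r/\sin^2\phi_j$ | $-3$ |
| $\pm2$ | $2r^3$ | $r^3$ | $1$ |

Since $\langle Yf^k\rangle=\frac12\big(\ell_+(Y)+(-1)^k\ell_-(Y)\big)$, we find
$$\langle\mathcal L^gf^k\rangle=2(2r^3)^{g-1}+\frac32\sum_{j=1}^{r-1}(-1)^{k(j+1)}\Big(\frac{2r}{\sin^2\phi_j}\Big)^{g-1}.\tag{13}$$

Next, multiply (10) by $x$ and use $xC_n=C_{n-1}+C_{n+1}$. The sum telescopes to $2fC_r-C_{2r}$, which is zero by (11). Therefore
$$\ell_\eta(\delta\mathcal L^{g-1})=\mathcal L(0)^{g-1}\ell_\eta(\delta).$$
By (12), $\mathcal L(0)=r(1+\eta\varepsilon)$. By (10), $\ell_\eta(\delta)=1+2\eta\varepsilon$. Only $\eta=\varepsilon$ contributes, and
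$$\langle\delta\mathcal L^{g-1}f^k\rangle=\tfrac32\,\varepsilon^k(2r)^{g-1}.\tag{14}$$
Substituting (13) and (14) in Corollary 5 finishes the proof. $\square$

**Example.** For $r=4$, formula (9) reads
$$\mathcal L=5P_1^++7P_3^++6X_1^++2X_3^++6X_3^-+2X_1^-.$$
In genus $2$ this gives $\dim V_\Sigma=\dim\operatorname{End}\mathcal L=316$. Theorem 7 with $k=0$ gives dimension $22$ for each of the ten even spin structures and $16$ for each of the six odd ones, and $10\cdot22+6\cdot16=316$. The corresponding dimensions in [Be] are $1$ and $0$.

In a semisimple modular category the twist has finite order, by Vafa's theorem. Dehn twists then have finite projective order in the associated TQFT and in its spin refinements. Infinite order in an unrefined non-semisimple theory was established in [D2]. We show that it occurs in every spin summand.

**Theorem 8.** *Let $r\ge4$ be even, and let $\Sigma$ be as in Theorem 7. For every $\sigma$, the Dehn twist along a curve bounding a one-holed torus acts on $V_{(\Sigma,\sigma),0}$ by a non-diagonalisable operator. In particular, it has infinite projective order.*

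**Proof.** Apply Theorem 4 to a torus with one marked point of even colour $X$. A diffeomorphism fixing a disc around this point and the base point acts naturally in $X$. By Yoneda's lemma, structures in the same orbit have isomorphic objects $\mathcal L_{\alpha,\beta}$. Thus
$$\mathcal L_{0,0}\cong\mathcal L_{0,1}\cong\mathcal L_{1,0}\quad\text{if }\varepsilon=-1,\qquad\mathcal L_{0,1}\cong\mathcal L_{1,0}\cong\mathcal L_{1,1}\quad\text{if }\varepsilon=1.$$

By (9) and (10), $P=P_1^+$ occurs as a summand $r/2$ times in $\mathcal L_0$ and $r/2+1$ times in $\mathcal L_1$. Its multiplicity in $\mathcal L_{\alpha,\beta}$ is therefore $r/4$ or $r/4+1$ in the first case, and $(r\pm2)/4$ in the second. All these numbers are positive.

Choose the handlebody so that the curve cuts off the first handle. The Dehn twist extends over the handlebody and gives a full twist to the two red strands of that handle. Up to a scalar, it acts on the space of Theorem 4 by $\theta^{\pm1}$ on the first factor.

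The first factor contains $P$ as a summand. So does the product of the remaining factors, since $P^{\otimes(g-1)}$ is projective and maps onto $\mathbf 1$. On the resulting summand $\operatorname{Hom}(P\otimes P,\mathbf 1)\cong\operatorname{End}P$, the operator is composition with $\theta_P^{\pm1}$, which is not diagonalisable. $\square$

## 5 Refined model of Turaev–Viro type

We return to arbitrary $\mathcal C$ and $H$. Let $\overline{\mathcal C}$ be $\mathcal C$ with inverse braiding and twist. The modular category $\mathcal D=\mathcal C\boxtimes\overline{\mathcal C}$ is braided equivalent to the Drinfeld centre of $\mathcal C$ [Sh]. For semisimple $\mathcal C$, its TQFT is the Turaev–Viro theory. In general, the closed invariant of the centre is identified with the chromatic spherical invariant in [BCG].

Let $Z$ be the functor of Theorem 2 for $\mathcal D$ and $H\times H$. We normalise it by the product integral, the product modified trace and $\omega^2$.

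Consider admissible *product graphs*, whose edges have colours $X\boxtimes X'$ and whose coupons have colours $\varphi\boxtimes\varphi'$. An $(H\times H)$-spin structure is then a pair $(s,s')$. Here $s$ is a structure on $M$ with the first colouring, and $s'$ is a structure on $-M$ with the second. We regard $-M$ as a cobordism from $-\partial_-M$ to $-\partial_+M$ with the opposite weight.

**Theorem 9.** *The functor $Z$ does not depend on the weights. There are isomorphisms*
$$Z(\Sigma,\sigma,\sigma')\cong V_{(\Sigma,\sigma)}\otimes V_{(-\Sigma,\sigma')}$$
*under which*
$$Z(M,s,s')=\tau(M,s)\otimes\tau(-M,s').$$

If all degrees are trivial, then $s'=s+h$ for a unique $h\in H^1(M,B;\widehat H)$, and the formula takes the form it has in [Be].

**Proof.** By naturality, the braiding disappears from (2) after composition with $\mathrm{id}\otimes\Lambda$. So $\Lambda$ is also an integral for $\overline{\mathcal C}$. The modified trace does not involve the braiding. Reflecting a diagram in the plane of the page thus exchanges its evaluations in $\mathcal C$ and in $\overline{\mathcal C}$.

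The coend of $\mathcal D$ is $\mathcal L\boxtimes\mathcal L$, with $i_{X\boxtimes X'}=i_X\boxtimes i_{X'}$. Hence $\kappa=\Delta_+\Delta_-/\omega^2=1$ for $\mathcal D$. For closed manifolds with product graphs, red cycles being allowed, (B) gives
$$\tau_{\mathcal D}(M)=\tau(M)\,\tau(-M).\tag{15}$$

For connected $\Sigma$, (D) identifies the dual of the unrefined space of $\mathcal D$ with $V_\Sigma^*\otimes V_{-\Sigma}^*$.

Take admissible blue graphs $T$ in $N$ and $T'$ in $-N$, as in (C). Superimpose them with colours $X\boxtimes\mathbf 1$ and $\mathbf 1\boxtimes X'$. Fuse their ends, and fuse a projective edge of $T$ with one of $T'$ along a short segment. The result is an admissible product graph. By (15), its vector is the tensor product of the vectors of $T$ and $T'$. By (C), such vectors span.

For disconnected surfaces we take disjoint unions. Computing matrix elements between these vectors and the product covectors, we obtain from (15) that $\tau_{\mathcal D}(M)=\tau(M)\otimes\tau(-M)$ for every cobordism with a product graph.

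Finally, a network coloured by $H\times H$ is a pair of networks with the same underlying graph. The product multiplications on the objects $J_h\boxtimes J_{h'}$ and on the lines $\Pi_h\otimes\Pi_{h'}$ differ from those normalised as in Section 2 by the same sign $(-1)^{p(h')p(k)}$. This sign cancels in $W$. Hence
$$W_{(s,s')}(x,x')=W_s(x)\otimes W_{s'}(x').$$
The sum and the coefficient in (5) factorise as well. This proves the formula for operators. The case of a cylinder gives the formula for spaces. $\square$

## 6 Concluding remarks

Theorems 2, 3, 4 and 9 hold for all $\mathcal C$ and $H$. The closed formula of Theorem 7 relies on the fact that the adjoint representation for $\mathfrak{sl}_2$ is a sum of simple and projective modules. We have no such formula in higher rank.

We have also not expressed $Z(M,s,s')$ as a state sum when $\mathcal C$ is not semisimple. The invariants of graphs coloured by the centre in [BCG] appear to be a suitable starting point.
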